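\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\defname}[1]{{\bfseries\itshape #1}}

\begin{document}

\title{Optimal regularity of Poincar\'e--Einstein metrics}
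\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Einstein metrics on the ball with sectional curvatures $-1+O(e^{-2r})$ that have no $C^{1,1}$ conformal compactification. In the presence of an essential subset, this curvature decay always gives a compactification in the Zygmund class $\Lambda^2$, and the examples show that the resulting modulus of continuity is optimal. For Einstein metrics we characterize curvature decay of every order $0<a<3$ in terms of the compactification.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, connected, complete, noncompact Riemannian manifold of dimension $n+1$, with $n\ge3$. A \defname{conformal compactification} of $g$ consists of a smooth compact manifold with boundary $\Mbar$ whose interior is $M$, and a smooth defining function $\rho$ for $\partial M$, such that $\gbar=\rho^2g$ extends to a continuous metric on $\Mbar$. Its regularity is that of $\gbar$, and its \defname{boundary metric} is $\ghat=\gbar|_{T\partial M}$. A metric that has a conformal compactification and satisfies $\Rc(g)=-ng$ is a \defname{Poincar\'e--Einstein metric}.

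One would like to read off the existence and regularity of a compactification from the geometry of $g$. Two intrinsic conditions are used for this. First, an \defname{essential subset} is a compact domain $K$ with smooth, strictly convex boundary, such that the sectional curvature is negative on $\overline{M\smallsetminus K}$ and the normal exponential map is a diffeomorphism from $\partial K\times[0,\infty)$ to $\overline{M\smallsetminus K}$. Second, $g$ has \defname{curvature decay of order $a$} if its sectional curvatures are $-1+O(e^{-ar})$, where $r$ is the distance to a compact set. The case $a=2$ is called \defname{quadratic hyperbolic curvature decay} (QHCD). It holds for every Einstein metric with a $C^2$ compactification.

Suppose $g$ has an essential subset. Extending \cite{B}, Bahuaud and Gicquaud \cite{BG} showed that an Einstein metric with QHCD has a compactification of class $C^{1,\alpha}$ for all $\alpha<1$. They also obtained the exact H\"older exponent for Einstein metrics with decay of noninteger order $a<2$. Without the Einstein condition, Hu, Qing and Shi \cite{HQS} showed that QHCD gives a compactification in $W^{2,p}$ for all $p<\infty$. Gicquaud \cite{G} obtained $C^{0,a}$ for $0<a<1$, and $C^{1,\alpha}$ with $\alpha<a-1$ for $1<a<2$. In the negative direction, Bahuaud and Lee \cite{BL} found Poincar\'e--Einstein metrics with QHCD and no $C^2$ compactification. Their examples have $C^{1,1}$ compactifications, so these results leave open whether QHCD implies $C^{1,1}$ regularity.

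We show that it does not, and we determine what it does imply. Let $\Lambda^a$ be the H\"older--Zygmund class of order $a$. It equals $C^{k,\alpha}$ when $a=k+\alpha$ with $0<\alpha<1$. For a concave modulus of continuity $\omega$, let $C^{1,\omega}$ consist of the functions whose first derivatives have modulus $O(\omega)$. Then $C^{1,1}\subsetneq\Lambda^2\subset C^{1,\,t\log(1/t)}$.

\begin{maintheorem}\label{thm:A}
For every $n\ge3$, the $(n+1)$-ball carries a Poincar\'e--Einstein metric with an essential subset and QHCD that has a $\Lambda^2$ conformal compactification but none of class $C^{1,1}$. Indeed, it has no $C^{1,\omega}$ conformal compactification for any $\omega$ with $\omega(t)=o(t\log(1/t))$ as $t\to0$.
\end{maintheorem}

The modulus $t\log(1/t)$ is always attained, even by metrics that are not Einstein.

\begin{maintheorem}\label{thm:B}
If $(M,g)$ has an essential subset and curvature decay of order $a\in(0,2]$, then $g$ has a $\Lambda^a$ conformal compactification.
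\end{maintheorem}

For $a<1$ this is Gicquaud's theorem. For $1\le a\le2$ it removes the loss of exponent in \cite{G,HQS}.

For Einstein metrics there is a converse. Call a metric $\ghat$ on $\partial M$ \defname{$a$-admissible} if it is of class $\Lambda^a$ and its distributional Weyl tensor is bounded when $a=2$ and zero when $a>2$. The Weyl condition is vacuous if $a<2$ or $n=3$.

\begin{maintheorem}\label{thm:C}
Let $0<a<3$ and suppose $\Rc(g)=-ng$. The following are equivalent.
\begin{enumerate}
\item $g$ has an essential subset and curvature decay of order $a$.
\item $g$ has a $\Lambda^a$ conformal compactification with $a$-admissible boundary metric.
\item $g$ has a H\"older continuous conformal compactification with $a$-admissible boundary metric.
\end{enumerate}
\end{maintheorem}

Every metric on $\bS^n$ that is close to the round one in a H\"older norm is the boundary metric of a H\"older compactification of an Einstein metric on the ball (Proposition \ref{prop:exist}). In particular, all $a$-admissible metrics near the round one occur in Theorem \ref{thm:C}. This extends the existence theorems of Graham and Lee \cite{GL} for $C^{2,\alpha}$ data and of \cite{BL} for $C^{1,1}$ data. The implication from (3) to (2) is a boundary regularity theorem like that of \cite{CDLS}, which starts from a $C^2$ compactification. We have not determined whether mere continuity suffices in (3).

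The compactification is obtained from the Riccati equation, as in \cite{B,BG}, after smoothing by the Ricci flow, as in \cite{HQS}. For the converse we regularize $\ghat$ by convolution, as in \cite{AILS,BL}, and add the second-order term of the Fefferman--Graham expansion \cite{FG}. We then show that an Einstein metric agrees with this model to order $a$. The example in Theorem \ref{thm:A} comes from an explicit boundary metric whose Weyl tensor is bounded while its Schouten tensor grows logarithmically. No bounded conformal factor can cancel that growth.

Section \ref{sec:prelim} introduces the function spaces and curvature formulas. Section \ref{sec:compact} constructs compactifications, and Section \ref{sec:extend} constructs the model metrics. The boundary metrics for Theorem \ref{thm:A} appear in Section \ref{sec:family}. Section \ref{sec:einstein} treats existence and boundary regularity of Einstein metrics, and Section \ref{sec:proof} proves the three theorems.

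\section{Analytic preliminaries}\label{sec:prelim}

\subsection{Function spaces}
Put $Y=\partial M$. Fix a collar of $Y$ with second coordinate $\rho$, and cover it by finitely many background charts $(\theta,\rho)$. We write $\partial^k$ for any coordinate derivative of order $k$, and $\partial_\theta^k$ for a tangential one. Estimates for tensors refer to their components unless a metric norm is indicated.

Throughout, $0<a<3$ and
\[
\nu=1-a/3\in(0,1).
\]
A continuous function is in $\Lambda^a$ if its third differences in charts satisfy $|\Delta_\zeta^3f|\le C|\zeta|^a$. This class is preserved by smooth coordinate changes and smooth multipliers. On each ball of radius $t$, a $\Lambda^a$ function on $\bR^n$ is within $Ct^a$ of a polynomial of degree at most two. See \cite{T} for these facts and the inclusions stated in the introduction.

Let $\sS^\mu$ be the space of smooth functions on $M$ with $\partial^kf=O(\rho^{\mu-k})$ for all $k\ge0$. Let $\sA^a$ be the space of smooth functions on $M$ with $\partial^3f\in\sS^{a-3}=\sS^{-3\nu}$. We will often use the inclusions
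\begin{equation}\label{eq:incl}
\sS^{2-4\nu}\subset\sS^{1-3\nu}=\sS^{a-2}\subset\sS^{-2\nu}.
\end{equation}

We also use the weighted H\"older spaces $C^{k,\alpha}_\mu$ of \cite{Lee}. A tensor lies in $C^{k,\alpha}_\mu$ if its pullbacks by the M\"obius parametrizations $(x,y)\mapsto(\theta_*+\rho_*x,\rho_*y)$ have $C^{k,\alpha}$ norm $O(\rho_*^\mu)$ on a fixed ball about $(0,1)$. A covariant $p$-tensor lies in $C^\infty_\mu=\bigcap_kC^{k,\alpha}_\mu$ exactly when its components lie in $\sS^{\mu-p}$. Call a metric $g$ \defname{uniform} if $\rho^2g$ and its inverse have components in $\sS^0$. In that case $u\in C^\infty_\mu$ if and only if $|\nabla^ku|_g=O(\rho^\mu)$ for all $k$.

\begin{lemma}\label{lem:spaces}\
\begin{enumerate}
\item If $\mu<0$ and $\partial_\rho f\in\sS^{\mu-1}$, then $f\in\sS^\mu$.
\item If $f\in\sA^a$, then $\partial^jf\in\sS^{-j\nu}$ for $0\le j\le3$.
\item $\sS^a\subset\sA^a\subset\Lambda^a(\Mbar)$.
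\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate $\partial_\rho\partial^kf$ from the inner edge of the collar. Since $\nu<1$, two applications of (1) give (2) for $j=2,1$. One more integration shows that $f$ is bounded and extends continuously to $\Mbar$.

The first inclusion in (3) is clear. For the second, set
\[
f_t(\theta,\rho)=\sum_{j=0}^2\frac{(-t)^j}{j!}\,\partial_\rho^jf(\theta,\rho+t).
\]
Then $|\partial^3f_t|\le Ct^{a-3}$, and Taylor's formula gives $|f-f_t|\le C\int_0^ts^2s^{a-3}\,ds\le Ct^a$. Taking $t=|\zeta|$ yields $|\Delta^3_\zeta f|\le C|\zeta|^a$.
\end{proof}

By (2), a polynomial in the derivatives of $\sA^a$ functions lies in $\sS^{-j\nu}$ if its coefficients are smooth functions of those functions and each term contains at most $j\le3$ derivatives in total.

\subsection{Curvature}
We write $\Rm=W+P\owedge g$, where $W$ is the Weyl tensor and $P$ is the Schouten tensor. Signs are chosen so that
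\[
E=\Rm+\tfrac12\,g\owedge g
\]
vanishes for hyperbolic metrics. The trace of $E$ is $\Rc+ng$, and curvature decay of order $a$ means $|E|_g=O(e^{-ar})$. In coordinates, each of $\Rm$, $W$, $P$ has the form
\begin{equation}\label{eq:div}
\partial\big(F_1(g)\,\partial g\big)+F_2(g)(\partial g,\partial g),
\end{equation}
with $F_1,F_2$ smooth. This defines them as distributions that depend continuously on $g\in C^1$. Recall also that
\begin{equation}\label{eq:conf}
P(e^{2u}g)=P(g)-\nabla^2u+du^2-\tfrac12|du|^2g.
\end{equation}
If $\Rc(g)=-ng$ and $\gtil=\sigma^2g$, this gives
\begin{equation}\label{eq:schouten}
\sigma^2P(\gtil)=-\sigma\widetilde\nabla^2\sigma+\tfrac12\big(|d\sigma|^2_{\gtil}-1\big)\gtil .
\end{equation}

Suppose $g=\rho^{-2}(d\rho^2+\gamma)$, where $\gamma=\gamma_\rho$ is a family of metrics on $Y$ with Levi-Civita connections $D$. Set
\[
N=-\rho\partial_\rho,\qquad A=-\frac1{2\rho}\,\partial_\rho\gamma .
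\]
The level sets of $\rho$ have second fundamental form $\rho^{-2}\gamma+A$. On vectors tangent to them, the Gauss, Codazzi and Riccati equations read
\begin{align}
\rho^2E&=\Rm(\gamma)-A\owedge\gamma-\tfrac12\rho^2A\owedge A,\label{eq:G}\\
E(\cdot,\cdot,\cdot,N)&=\pm\, d^DA,\label{eq:C}\\
E(\cdot,N,N,\cdot)&=\rho\partial_\rho A+\rho^2A\gamma^{-1}A,\label{eq:R}
\end{align}
where $(d^DA)_{ijk}=D_iA_{jk}-D_jA_{ik}$. If $g$ is uniform, then $E\in C^\infty_a$ exactly when the three right-hand sides lie in $\sS^{a-2}$, $\sS^{a-3}$ and $\sS^{a-2}$, respectively.

\begin{lemma}\label{lem:essential}
Let $s\colon M\to\bR$ be smooth, proper and bounded below, with $|ds|_g=1+O(e^{-\eps s})$ for some $\eps>0$. Then $r=s+O(1)$. Suppose also that the sectional curvatures tend to $-1$ and that $\nabla^2s=g-ds^2+o(1)$ at infinity. Then $\{s\le R\}$ is an essential subset for large $R$.
\end{lemma}

\begin{proof}
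For suitable $C$, outside a compact set the gradient of $s+Ce^{-\eps s}$ has length at most $1$, and that of $s-Ce^{-\eps s}$ has length at least $1$. The first fact gives $r\ge s-C'$. Following the gradient lines of the second function inward gives $r\le s+C'$.

For large $R$, on $\{s\ge R\}$ the curvature is negative and $\nabla^2e^s\ge\frac12e^sg$. Hence $\{s=R\}$ is strictly convex, $s$ increases uniformly to infinity along its outward normal geodesics, and these geodesics have no focal points. The normal exponential map is thus a proper local diffeomorphism onto $\{s\ge R\}$, and so a covering. It has one sheet, because each point of $\{s=R\}$ has a single preimage.
\end{proof}

\section{A compactification result}\label{sec:compact}

In this section $g$ has an essential subset $K$ and curvature decay of order $a$, and $r$ is the distance to $K$. Put $b=2a/3=2-2\nu$. Since $b<\min(a,2)$, the Riccati comparison of \cite[Lemma 2.1 and Theorem 2.2]{BG} gives
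\begin{equation}\label{eq:riccati}
|\nabla^2r-g+dr^2|_g=O(e^{-br}).
\end{equation}

We will pass from covariant derivatives to coordinate derivatives as follows. Let $\gamma$ be a metric uniformly equivalent to the Euclidean one, and let $k\ge1$. Suppose $|\partial^j\gamma|\le C\tau^{-j}$ for $j<k$, and let $F$ be a tensor with $|\nabla_\gamma^jF|\le C\eta\tau^{-j}$ for $j\le k$. Then
\begin{equation}\label{eq:convert}
|\partial^kF|\le C'\eta\,\big(\tau^{-k}+|\partial^k\gamma|\big).
\end{equation}
Indeed, $\partial^kF$ is a sum of contractions of $\partial^{j_1}\gamma\otimes\dots\otimes\partial^{j_l}\gamma\otimes\nabla^i_\gamma F$ with $j_1+\dots+j_l+i=k$.

\begin{prop}\label{prop:fermi}
Suppose $|\nabla^kE|_g=O(e^{-ar})$ for all $k\ge0$. Compactify $M$ by using the normal exponential map of $\partial K$ and the coordinate $\rho=e^{-r}$. Then $\rho^2g\in\sA^a$, and the boundary metric is $a$-admissible.
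\end{prop}

\begin{proof}
We have $g=\rho^{-2}(d\rho^2+\gamma)$, $N=\nabla r$ and $A=\nabla^2r-g+dr^2$. We first show by induction that $|\nabla^kA|_g=O(\rho^b)$. The case $k=0$ is \eqref{eq:riccati}. The Riccati equation is
\[
\nabla_NA+2A+A^2=-E(\cdot,N,N,\cdot).
\]
Apply $\nabla^k$ and commute derivatives. This produces $k$ terms in which the nonnegative endomorphism $\nabla N$ acts on one slot of $\nabla^kA$. The other commutator terms are products of some $\nabla^jA$, $j<k$, with derivatives of $\Rm$ and derivatives of $N$ of order at most $k$. These are $O(\rho^b)$ by induction. Therefore
\[
\tfrac12\partial_r|\nabla^kA|_g^2\le-(2-C\rho^b)|\nabla^kA|_g^2+C\rho^b|\nabla^kA|_g ,
\]
and the claim follows because $b<2$.

All derivatives of $N$ are now bounded. Hence the same estimates hold for the tangential tensors $A_l=(\rho\partial_\rho)^lA=(-\mathcal L_N)^lA$, and for their intrinsic derivatives along the level sets. In terms of $\gamma$ this says $|D^jA_l|_\gamma=O(\rho^{b-2-j})$. Since $\partial_\rho\gamma=-2\rho A$ and $\rho^{b-1}$ is integrable, the metrics $\gamma_\rho$ are uniformly equivalent. If $\partial_\theta^j\gamma=O(\rho^{-j})$ for $j<k$, then \eqref{eq:convert} gives
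\[
|\partial_\rho\partial_\theta^k\gamma|\le C\rho^{b-1}\big(\rho^{-k}+|\partial_\theta^k\gamma|\big),
\]
so $\partial_\theta^k\gamma=O(\rho^{-k})$ by Gronwall's inequality. Applying \eqref{eq:convert} to each $A_l$, we conclude that $A\in\sS^{-2\nu}$ and $\gamma\in\sS^0$. In particular $g$ is uniform and $E\in C^\infty_a$.

Now \eqref{eq:R} and \eqref{eq:incl} give $\partial_\rho A\in\sS^{-3\nu}$. Lemma \ref{lem:spaces}(1), applied to $\partial_\theta A$, gives $\partial_\theta A\in\sS^{-3\nu}$. Hence
\[
\partial_\rho\partial^2\gamma=-2\partial^2(\rho A)\in\sS^{-3\nu}.
\]
The same lemma, applied to $\partial^3\gamma$, shows that $\gamma\in\sA^a$.

Finally, the Weyl part of \eqref{eq:G} gives $W(\gamma_\rho)=O(\rho^{a-2})$. If $a\ge2$, then $\gamma_\rho\to\ghat$ in $C^1$, so $W(\gamma_\rho)\to W(\ghat)$ as distributions. Thus $\ghat$ is $a$-admissible.
\end{proof}

The derivative bounds come from the normalized Ricci flow
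\begin{equation}\label{eq:flow}
\partial_tg=-2(\Rc+ng).
\end{equation}
By Shi's theorem \cite{Shi}, a complete metric of bounded curvature is the initial value of a smooth solution on an interval $[0,t_0]$ with bounded curvature. Moreover, such a solution satisfies $|\nabla^k\Rm|\le C_kt^{-k/2}$. The cases $k=0,1$ of the next lemma are in \cite{HQS}.

\begin{lemma}\label{lem:flow}
For a solution of \eqref{eq:flow} with bounded curvature and $g(0)=g$, we have $|\nabla^kE|_{g(t)}\le C_kt^{-k/2}e^{-ar}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The tensor $(\partial_t-\Delta)E$ is a universal quadratic polynomial in $E$. It has no constant term, since hyperbolic metrics are stationary. With Shi's estimates, this gives
\[
|(\partial_t-\Delta)\nabla^jE|\le C\sum_{i\le j}t^{-(j-i)/2}|\nabla^iE|.
\]
Put $F=\sum_{j\le k}t^j|\nabla^jE|^2/j!$. In $(\partial_t-\Delta)F$, the term arising from the derivative of $t^j$ is absorbed by the term $-2t^{j-1}|\nabla^jE|^2/(j-1)!$ from the preceding summand. Hence $(\partial_t-\Delta)F\le CF$. Also $F$ is bounded.

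Modify $r$ on a compact set to make it smooth. Its gradient and Hessian with respect to $g(t)$ are uniformly bounded, by \eqref{eq:riccati} and because $|\partial_t\Gamma|\le Ct^{-1/2}$. So for large $C_1,C_2$ and any $\eta>0$, the function $e^{C_2t}(C_1e^{-2ar}+\eta e^r)$ is a supersolution that exceeds $F$ at $t=0$ and near infinity. Apply the maximum principle and let $\eta\to0$.
\end{proof}

\section{An extension result}\label{sec:extend}

Choose $\phi\in C_c^\infty(\bR^n)$ with integral one and with vanishing moments of orders one and two, and put $\phi_\rho=\rho^{-n}\phi(\cdot/\rho)$. Let $\{\chi_i\}$ be a partition of unity subordinate to the charts of $Y$. For a tensor $f$ on $Y$ and small $\rho$, set
\[
Jf(\cdot,\rho)=\sum_i\phi_\rho*(\chi_if),
\]
where the $i$th convolution is taken componentwise in the $i$th chart.

A derivative of order $k$ of $\phi_\rho(\theta)$ has $L^1$ norm $O(\rho^{-k})$. It annihilates constants if $k\ge1$. It annihilates quadratic polynomials if $k\ge3$ or if it includes a $\rho$-derivative. Consequently $Jf$ has boundary value $f$ when $f$ is continuous, and
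\begin{align}
f\in\Lambda^a&\ \Longrightarrow\ Jf\in\sA^a,\quad\partial_\rho Jf\in\sS^{a-1},\label{eq:J1}\\
f\in C^{0,\eps},\ 0<\eps<1&\ \Longrightarrow\ \partial Jf\in\sS^{\eps-1}.\label{eq:J2}
\end{align}
All the bounds are linear in the norm of $f$.

Given a $\Lambda^a$ metric $\ghat$ on $Y$, let $m=J\ghat$. Let $T(\ghat)$ be any smooth metric on $M$ that near $Y$ equals
\[
\rho^{-2}(d\rho^2+\gamma),\qquad\gamma=m-\rho^2P(m).
\]
Here $P(m)$ is the Schouten tensor of the metric $m(\cdot,\rho)$ on $Y$.

\begin{prop}\label{prop:model}
The metric $g_0=T(\ghat)$ has the following properties.
\begin{enumerate}
\item $\rho^2g_0\in\sA^a$, with boundary value $d\rho^2+\ghat$, and $A-P(m)\in\sS^{a-2}$.
\item $\Rc(g_0)+ng_0\in C^\infty_a$.
\item If $a=2$, then in any chart $P(m)=\phi_\rho*P(\ghat)+O(1)$ and $W(m)=\phi_\rho*W(\ghat)+O(1)$.
\item If $\ghat$ is $a$-admissible, then $E(g_0)\in C^\infty_a$.
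\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:J1} and Lemma \ref{lem:spaces}, $P(m)$ and $W(m)$ lie in $\sS^{-2\nu}$, and their first derivatives lie in $\sS^{-3\nu}$. Thus $w=\gamma-m$ satisfies
\[
w\in\sS^{2-2\nu}\cap\sA^a,\qquad\partial_\theta w\in\sS^{2-3\nu},\qquad\partial_\theta^2w\in\sS^{1-3\nu}.
\]
Also
\[
A-P(m)=-\tfrac1{2\rho}\partial_\rho m+\tfrac\rho2\,\partial_\rho P(m)\in\sS^{a-2}.
\]
This proves (1), and shows that $A\in\sS^{-2\nu}$ and $\partial A\in\sS^{-3\nu}$. It follows that the right sides of \eqref{eq:C} and \eqref{eq:R} lie in $\sS^{a-3}$ and $\sS^{a-2}$.

The difference $\Rm(\gamma)-\Rm(m)$ is a sum of terms
\[
\partial_\theta^2w,\quad\partial_\theta w\,\partial_\theta m,\quad(\partial_\theta w)^2,\quad w\,\partial_\theta^2m,\quad w\,(\partial_\theta m)^2
\]
with coefficients in $\sS^0$. By \eqref{eq:incl}, each of these lies in $\sS^{a-2}$. So do $A\owedge\gamma-P(m)\owedge m$ and $\rho^2A\owedge A$. The right side of \eqref{eq:G} is therefore $W(m)+\sS^{a-2}$, and near $Y$ we obtain
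\begin{equation}\label{eq:E0}
E(g_0)-\rho^{-2}W(m)\in C^\infty_a .
\end{equation}
The trace of $W(m)$ with respect to $\gamma$ is a contraction of $\gamma^{-1}-m^{-1}$ with $W(m)$, so it lies in $\sS^{2-4\nu}\subset\sS^{a-2}$. This proves (2).

Let $a=2$. Since $\partial P(m)=O(\rho^{-1})$, we have $P(m)=\phi_\rho*P(m)+O(1)$, where the convolution is taken at fixed $\rho$. By \eqref{eq:J1}, both $m-\ghat$ and $\partial_\theta(m-\ghat)$ are $O(\rho)$. By \eqref{eq:div}, $P(m)-P(\ghat)$ is then the sum of a bounded term and tangential derivatives of terms of size $O(\rho)$. Its convolution with $\phi_\rho$ is therefore bounded. The same argument applies to $W$, which proves (3).

For (4), by \eqref{eq:E0} it suffices to show that $W(m)=O(\rho^{a-2})$. If $a<2$, this follows from Lemma \ref{lem:spaces}(1). If $a=2$, it follows from (3). If $a>2$, integrate $\partial_\rho W(m)=O(\rho^{a-3})$ from $\rho=0$, where $W(m)=W(\ghat)=0$.
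\end{proof}

\section{A family of $\Lambda^2$ metrics}\label{sec:family}

Write the points of $\bR^n=\bR^{n-2}\times\bR\times\bR$ as $\theta=(x,y,z)$. Let $\chi\in C_c^\infty(\bR^n)$ equal $1$ on $\{|x|,|y|,|z|\le1\}$. For small $\lambda>0$, put
\[
f=\lambda\chi\,|x|^2\log|x|,\qquad\Xi=dy^2-dz^2,\qquad k_\lambda=|d\theta|^2+2f\,\Xi .
\]
By stereographic projection, $\ghat_\lambda=4(1+|\theta|^2)^{-2}k_\lambda$ defines a metric on $\bS^n$.

\begin{prop}\label{prop:family}
The metric $\ghat_\lambda$ is $2$-admissible, and it converges in $\Lambda^2$ to the round metric $\hhat$ as $\lambda\to0$. In the coordinates above,
\[
P(\ghat_\lambda)=2\lambda\chi\log(1/|x|)\,\Xi+O(1).
\]
\end{prop}

\begin{proof}
Consider a third difference of $|x|^2\log|x|$ with step $\zeta$. Where $|x|>4|\zeta|$, it is $O(|\zeta|^2)$ because the third derivatives are $O(1/|x|)$. Where $|x|\le4|\zeta|$, the same bound follows by subtracting the polynomial $|x|^2\log|\zeta|$. Thus $f\in\Lambda^2$. The convergence follows because $\ghat_\lambda$ is affine in $\lambda$.

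The Euclidean Hessian of $f$ is $2\lambda\chi\log|x|\,|dx|^2+O(1)$. In particular $f\in W^{2,p}$ for all $p<\infty$, so the distributional curvature can be computed almost everywhere. The first derivatives of $k_\lambda$ are bounded, so
\[
\Rm(k_\lambda)=-\nabla^2f\owedge\Xi+O(1)=2\lambda\chi\log(1/|x|)\,|dx|^2\owedge\Xi+O(1).
\]
Now $(dy^2+dz^2)\owedge(dy^2-dz^2)=0$, and $f\log|x|$ is bounded. We may therefore replace $|dx|^2$ by $k_\lambda$ in the last expression. Hence $W(k_\lambda)$ is bounded and $P(k_\lambda)$ has the stated form. A smooth conformal factor preserves both properties.
\end{proof}

\section{Einstein metrics}\label{sec:einstein}

We work in the Bianchi gauge of Biquard \cite{Bi}. Let $\cB_g=\delta_g+\frac12d\tr_g$, and let $L_g=\Delta_L+2n$, where $\Delta_L$ is the Lichnerowicz Laplacian. The linearization of $\Rc+ng$ at $g$ is $\frac12L_g-\delta_g^*\cB_g$. We also have
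\begin{equation}\label{eq:bianchi}
\cB_g(\Rc(g)+ng)=0,\qquad2\cB_g\delta_g^*=\nabla^*\nabla-\Rc(g).
\end{equation}

Let $h$ be the hyperbolic metric on the ball, and fix $\alpha\in(0,1)$. By \cite{Lee} (see also \cite[Proposition 5.1]{BL}),
\begin{equation}\label{eq:iso}
L_h\colon C^{2,\alpha}_\mu\to C^{0,\alpha}_\mu\quad\text{is an isomorphism for }0<\mu<n .
\end{equation}
For each such $\mu$, the same is then true of $L_g$, with uniformly bounded inverse, whenever $g-h$ is small enough in $C^{3,0}_0$.

We begin with existence, following the method of \cite{GL}.

\begin{prop}\label{prop:exist}
Let $0<\eps<1$. Every metric $\ghat$ on $\bS^n$ sufficiently close to $\hhat$ in $C^{0,\eps}$ is the boundary metric of a $C^{0,\eps}$ conformal compactification of a smooth Einstein metric on the ball.
\end{prop}

\begin{proof}
Choose $\rho$ and the collar so that $h=\rho^{-2}(d\rho^2+(1-\rho^2/4)^2\hhat)$ there. Let $\chi(\rho)$ be a cutoff supported in the collar and equal to $1$ near $Y$. Put
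\[
g_0=h+\rho^{-2}\chi\,J(\ghat-\hhat),\qquad\eta=\|\ghat-\hhat\|_{C^{0,\eps}} .
\]
By \eqref{eq:J2}, $g_0-h$ is $O(\eta)$ in every $C^{k,\alpha}_0$ norm. The right sides of \eqref{eq:G}--\eqref{eq:R} vanish for $h$. For $g_0$, by \eqref{eq:J2} again, they are $O(\eta)$ in $\sS^{\eps-2}$, $\sS^{\eps-3}$ and $\sS^{\eps-2}$. Hence $\Rc(g_0)+ng_0$ is $O(\eta)$ in every $C^{k,\alpha}_\eps$ norm.

Define
\[
Q(u)=\Rc(g_0+u)+n(g_0+u)+\delta^*_{g_0+u}\cB_{g_0}u .
\]
This is a smooth map from a fixed small ball in $C^{2,\alpha}_\eps$ to $C^{0,\alpha}_\eps$, and its second derivative is bounded uniformly for small $\eta$. We have $Q(0)=O(\eta)$ and $DQ(0)=\frac12L_{g_0}$. By \eqref{eq:iso} and the contraction principle, $Q(u)=0$ has a solution of norm $O(\eta)$. The equation is elliptic, so Schauder estimates give $u\in C^\infty_\eps$.

For small $\eta$, the metric $g=g_0+u$ has negative Ricci curvature. By \eqref{eq:bianchi}, the one-form $\xi=\cB_{g_0}u$ satisfies $(\nabla^*\nabla-\Rc(g))\xi=0$, and it tends to zero at infinity. The maximum principle gives $\xi=0$, so $g$ is Einstein. Finally $\rho^2g\in\sA^\eps\subset C^{0,\eps}(\Mbar)$, with boundary metric $\ghat$.
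\end{proof}

We turn to boundary regularity. For the rest of this section, $g$ satisfies $\Rc(g)=-ng$ and has a $C^{0,\eps}$ compactification whose boundary metric $\ghat$ lies in $\Lambda^a$. We may assume $0<\eps<\min(a,1)$. We write $g_0=T(\ghat)$.

\begin{lemma}\label{lem:smooth}
There is a diffeomorphism $\Phi$ of $M$ such that $\Phi^*g-g_0\in C^\infty_{\eps/2}$.
\end{lemma}

\begin{proof}
Along $Y$, write
\[
\gbar=\beta\,d\rho^2+\ghat_{ij}(d\theta^i+V^id\rho)(d\theta^j+V^jd\rho),
\]
where the function $\beta>0$ and the vector field $V$ are of class $C^{0,\eps}$. Let $\chi(\rho)$ be a cutoff supported in a thin collar and equal to $1$ near $Y$. Using the exponential map of a smooth metric on $Y$, put
\[
g_1=g_0+\rho^{-2}\chi\,(J\beta-1)\,d\rho^2,\qquad\Theta(\theta,\rho)=\big(\exp_\theta(\rho\chi JV),\rho\big).
\]
By \eqref{eq:J2}, $\Theta$ is a $C^{1,\eps}$ diffeomorphism of $\Mbar$ that is smooth on $M$. The $C^{0,\eps}$ metrics $\rho^2\Theta^*g_1$ and $\gbar$ agree along $Y$. Replacing $g$ by $(\Theta^{-1})^*g$, we may thus assume that $\rho^2(g-g_1)$ is of class $C^{0,\eps}$ and vanishes on $Y$. Then $g-g_1\in C^{0,\eps}_\eps$.

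The metric $g_1$ is uniform. So $M$ has a uniformly locally finite cover by $g_1$-balls $B_i$ of a fixed small radius, with uniformly smooth $g_1$-harmonic charts $x_i$ on $5B_i$. Let $y_i$ be $g$-harmonic on $4B_i$ with the same boundary values as $x_i$, and let $\rho_i$ be the value of $\rho$ at the center. The Schauder estimate for divergence-form equations \cite[Theorems 8.16 and 8.33]{GT} gives
\[
\|y_i-x_i\|_{C^{1,\eps}(4B_i)}\le C\rho_i^\eps .
\]
For all but finitely many $i$, therefore, $y_i$ is a chart in which $g$ and $g^{-1}$ are uniformly bounded in $C^{0,\eps}$. In this chart the Einstein equation takes the form \cite{DK}
\[
g^{pq}\partial_p\partial_qg_{jl}=F(g)(\partial g,\partial g)_{jl}+2ng_{jl}.
\]
By interpolation with the $C^{0,\eps}$ bound, the $C^{0,\eps}$ norm of the right side is at most $C(1+\|g\|_{C^{2,\eps}})^{1-\eps/2}$. Interior Schauder estimates thus bound $g$ in $C^{2,\eps}$, and then in every $C^k$, on $3B_i$ and uniformly in $i$.

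It follows that the maps $\psi_i=x_i^{-1}\circ y_i$ on $3B_i$ have uniformly bounded derivatives of all orders, as maps from $(M,g)$ to $(M,g_1)$. They are within $C\rho_i^\eps$ of the identity in $C^1$. For a large finite set of indices, including the exceptional ones, redefine $\psi_i$ to be the identity. Using bump functions of the $y_i$, choose a partition of unity subordinate to $\{2B_i\}$ whose $g$-derivatives are uniformly bounded. Let $\Psi(p)$ be the $g_1$-center of mass \cite{K} of the points $\psi_i(p)$ with these weights.

Then $\Psi\colon(M,g)\to(M,g_1)$ has bounded derivatives of all orders. Its $C^1$ distance from the identity is $O(\rho^\eps)$, and is everywhere as small as we wish. So $\Psi$ is a diffeomorphism. For $\Phi=\Psi^{-1}$, the tensor $\Phi^*g-g_1$ lies in $C^\infty_0$ and has norm $O(\rho^\eps)$. By interpolation it lies in $C^\infty_{\eps/2}$.

In particular, $\Rc(g_1)+ng_1$ tends to zero at infinity. On the other hand, take M\"obius parametrizations whose centers tend to $q\in Y$. The pullbacks of $g_1$ converge smoothly to $\rho^{-2}(\beta(q)d\rho^2+\ghat(q))$, which has constant curvature $-1/\beta(q)$. Hence $\beta\equiv1$, and so $g_1-g_0\in C^\infty_\eps$.
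\end{proof}

The next lemma uses the localization method of \cite{Lee}. Fredholm theorems for rough backgrounds are developed in \cite{AILS,ALM}.

\begin{lemma}\label{lem:weight}
Let $0<\mu<\mu'<n$ and $\mu'\le\mu+1$. If $u\in C^\infty_\mu$ and $L_{g_0}u\in C^\infty_{\mu'}$, then $u\in C^\infty_{\mu'}$.
\end{lemma}

\begin{proof}
Fix $q\in Y$, and choose coordinates centered at $q$ in which $\ghat(q)$ is the identity matrix. Identify a neighborhood of $q$ with part of the half-space model $h=\rho^{-2}(d\rho^2+|d\theta|^2)$. Near $q$, a defining function of the ball model is comparable to $\rho$.

Let $\chi$ be a cutoff that equals $1$ on the Euclidean half-ball of radius $\tau$ about $q$, obtained by scaling a fixed function. Since $\rho^2g_0\in\sA^a$, the metric $g'=h+\chi(g_0-h)$ tends to $h$ in $C^{3,0}_0$ as $\tau\to0$. Fix $\tau$ so that $L_{g'}$ is an isomorphism for both weights $\mu$ and $\mu'$.

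Let $\psi\in C^\infty(\Mbar)$ equal $1$ near $q$ and be supported in that half-ball. Since $d\psi\in C^\infty_1$,
\[
L_{g'}(\psi u)=\psi L_{g_0}u+[L_{g_0},\psi]u\in C^{0,\alpha}_{\mu'} .
\]
Surjectivity at weight $\mu'$ and injectivity at weight $\mu$ give $\psi u\in C^{2,\alpha}_{\mu'}$. Finitely many such neighborhoods cover $Y$, and Schauder estimates give the higher derivatives.
\end{proof}

\begin{prop}\label{prop:regularity}
There is a diffeomorphism $\Phi$ of $M$ such that $\Phi^*g-g_0\in C^\infty_a$.
\end{prop}

\begin{proof}
Suppose $u=g-g_0\in C^\infty_\mu$ with $0<\mu<a$. We show that, after a diffeomorphism, $\mu$ can be replaced by $\mu'=\min(2\mu,\mu+1,a)$. Starting from Lemma \ref{lem:smooth}, finitely many such steps reach $a$. All operators below are those of $g_0$.

First solve
\[
(\nabla^*\nabla+n)\xi=-\cB u
\]
with $\xi\in C^\infty_\mu$. To do so, solve the Dirichlet problems with zero boundary data on an exhaustion of $M$. The maximum principle bounds the solutions uniformly. Near $Y$ we have
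\[
(-\Delta+n)\rho^\mu=\big(\mu(n-\mu)+n+o(1)\big)\rho^\mu ,
\]
so by Kato's inequality a multiple of $\rho^\mu$ is a barrier for $|\xi|$. Schauder estimates then allow us to pass to a limit in $C^\infty_\mu$.

Let $\Phi_s$ be the flow of the vector field $X$ dual to $\xi$. Since $X\in C^\infty_0$, the flow is complete and preserves the weighted spaces, uniformly for $0\le s\le1$. Put $u'=\Phi_1^*g-g_0$. By Taylor's formula,
\[
u'=u+\mathcal L_Xg+\int_0^1(1-s)\,\Phi_s^*\mathcal L_X^2g\,ds\ \in\ u+2\delta^*\xi+C^\infty_{2\mu}.
\]
So $u'\in C^\infty_\mu$. By \eqref{eq:bianchi} and Proposition \ref{prop:model}(2),
\[
\cB(u+2\delta^*\xi)=-(\Rc(g_0)+n)\xi\in C^\infty_{a+\mu},
\]
and hence $\cB u'\in C^\infty_{2\mu}$. Expanding the Einstein equation for $g_0+u'$ gives
\[
\Rc(g_0)+ng_0+\tfrac12Lu'-\delta^*\cB u'\in C^\infty_{2\mu}.
\]
Therefore $Lu'\in C^\infty_{\mu'}$. Since $\mu'<3\le n$, Lemma \ref{lem:weight} gives $u'\in C^\infty_{\mu'}$.
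\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $g(t)$, $0\le t\le t_0$, be Shi's solution of \eqref{eq:flow} with $g(0)=g$. Put $F_t=\Rc(g(t))+ng(t)$. By Lemma \ref{lem:flow}, the metrics $g(t_0)$ and $g$ differ by $O(e^{-ar})$, and so do their connections. By \eqref{eq:riccati} and Lemma \ref{lem:essential}, $g(t_0)$ has an essential subset, and its distance function is $r+O(1)$. Proposition \ref{prop:fermi} then provides $\Mbar$ and $\rho$ such that $\rho$ is comparable to $e^{-r}$ and $\rho^2g(t_0)\in\sA^a$. It remains to show that
\[
v=\rho^2\big(g-g(t_0)\big)=2\int_0^{t_0}\rho^2F_t\,dt
\]
lies in $\Lambda^a(\Mbar)$ and vanishes on $Y$.

Work in a M\"obius parametrization, where all derivatives of $g(t_0)$ are bounded. Suppose $\partial^jg(t)=O(t^{-j/2})$ for $j<k$. Then \eqref{eq:convert} and Lemma \ref{lem:flow} give
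\[
|\partial_t\partial^kg(t)|=2|\partial^kF_t|\le C\rho^a\big(t^{-k/2}+|\partial^kg(t)|\big).
\]
Integrating backward from $t_0$ yields $\partial^kg(t)=O(t^{-k/2})$, and hence $\partial^kF_t=O(\rho^at^{-k/2})$. In background coordinates this reads
\[
|\partial^k(\rho^2F_t)|\le C_k\rho^{a-k}t^{-k/2}.
\]
In particular $v=O(\rho^a)$.

Consider $\Delta^3_\zeta v$ at a point of height $\rho$. If $\rho\le4|\zeta|$, the four points involved have height at most $7|\zeta|$, so $|\Delta^3_\zeta v|\le C|\zeta|^a$. Otherwise the segment through them stays at heights comparable to $\rho$, and
\[
|\Delta_\zeta^3v|\le C\rho^a\int_0^{t_0}\min\Big(1,\frac{|\zeta|^3}{\rho^3t^{3/2}}\Big)dt\le C\rho^{a-2}|\zeta|^2\le C|\zeta|^a,
\]
because $a\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (1). Lemma \ref{lem:flow}, applied to the stationary solution $g(t)=g$, verifies the hypothesis of Proposition \ref{prop:fermi}. This gives (2), and (2) clearly implies (3).

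Assume (3). By Proposition \ref{prop:regularity} we may suppose that $g-T(\ghat)\in C^\infty_a$. Then $E(g)\in C^\infty_a$ by Proposition \ref{prop:model}(4). The function $s=-\log\rho$ satisfies
\[
|ds|_g=1+O(\rho^a),\qquad|\nabla^2s-g+ds^2|_g=O(\rho^{2-2\nu}).
\]
Lemma \ref{lem:essential} now gives (1).
\end{proof}

Theorem \ref{thm:A} requires one more lemma. It records what a better compactification would imply about the geometry of $M$.

\begin{lemma}\label{lem:omega}
Suppose $\Rc(g)=-ng$ and $\gtil=\sigma^2g$ is a $C^{1,\omega}$ conformal compactification. Then $-\log\sigma=r+O(1)$, and $|P(\gtil)|_{\gtil}\le C\omega(\sigma)/\sigma$ near the boundary.
\end{lemma}

\begin{proof}
By concavity we may assume $t\le C\omega(t)$. Use background charts in which $\sigma$ is a coordinate. Fix a point $q$ with $\sigma(q)=t$ small, and let $B$ be the coordinate ball of radius $t/2$ about $q$. Put $Z=\sigma^2P(\gtil)$.

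The components of $\widetilde\nabla^2\sigma$ are Christoffel symbols up to sign, so they oscillate by $O(\omega(t))$ on $B$. The second term in \eqref{eq:schouten} is of class $C^{1,\omega}$. Hence on $B$ each component of $Z$ is within $Ct\omega(t)$ of an affine function. Let $\varphi\ge0$ be a radial bump function in $B$ with $\int\varphi=1$ and $\int|\partial\varphi|\le C/t$. Then
\[
Z(q)=\int Z\varphi+O(t\omega(t)).
\]
Now write $P(\gtil)$ in the form \eqref{eq:div}, subtract from $F_1(\gtil)\partial\gtil$ its value at $q$, and integrate by parts. This gives
\[
\Big|\int Z\varphi\,\Big|\le C\omega(t)\int|\partial(\sigma^2\varphi)|+Ct^2\le Ct\omega(t),
\]
which proves the bound on $P(\gtil)$.

In particular $Z\to0$ at the boundary, so \eqref{eq:schouten} forces $|d\sigma|_{\gtil}=1$ there. Thus $|d\log\sigma|_g=1+O(\sigma)$, and Lemma \ref{lem:essential} gives the first assertion.
\end{proof}

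\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $a=2$ and $\lambda>0$ small. By Propositions \ref{prop:family} and \ref{prop:exist}, there is an Einstein metric $g$ on the ball that has a H\"older compactification with the $2$-admissible boundary metric $\ghat_\lambda$. By Theorem \ref{thm:C}, it has an essential subset and QHCD. By Proposition \ref{prop:regularity}, we may assume that $g-T(\ghat_\lambda)\in C^\infty_2$. Then
\[
\gbar=\rho^2g\in d\rho^2+\gamma+\sS^2\subset\Lambda^2(\Mbar),\qquad-\log\rho=r+O(1).
\]

We have $|d\rho|^2_{\gbar}=1+O(\rho^2)$, and $\overline\nabla^2\rho=-\rho A+O(\rho)$ on tangential vectors. By \eqref{eq:schouten} and Proposition \ref{prop:model}(1) and (3), the tangential components of $P(\gbar)$ equal $\phi_\rho*P(\ghat_\lambda)+O(1)$. Scaling shows that $\phi_\rho*\log|x|=\log\rho+O(1)$ where $|x|\le\rho$. So Proposition \ref{prop:family} gives, for small $\rho$,
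\begin{equation}\label{eq:log}
P(\gbar)(\partial_z,\partial_z)=-2\lambda\log(1/\rho)+O(1)\qquad\text{if }|x|\le\rho\text{ and }|y|,|z|\le\tfrac12 .
\end{equation}

Suppose now that $\gtil=\sigma^2g$ is a $C^{1,\omega}$ compactification with $\omega(t)=o(t\log(1/t))$. It may live on a different manifold with boundary, since we will only compare the two metrics on $M$. There $\gtil=e^{2u}\gbar$ with $u=\log(\sigma/\rho)$. By Lemma \ref{lem:omega},
\begin{equation}\label{eq:hyp}
u\text{ is bounded},\qquad|P(\gtil)|_{\gbar}=o(\log(1/\rho)).
\end{equation}

We obtain a contradiction by a convexity argument familiar from the theory of the Schwarzian derivative (compare \cite{OS}). Let $c$ be a coordinate segment $|z|\le\frac12$ in the region of \eqref{eq:log}, with $x,y,\rho$ fixed, parametrized by $\gbar$-arc length. Since $\gbar\in C^1(\Mbar)$, its length is bounded below and its curvature vector $\kappa$ is bounded, independently of $\rho$. Primes denote derivatives along $c$. By \eqref{eq:conf} and the orthogonality of $\kappa$ and $\dot c$,
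\begin{align*}
u''&=\big(P(\gbar)-P(\gtil)\big)(\dot c,\dot c)+(u')^2-\tfrac12|du|^2+du(\kappa)\\
&\le\big(P(\gbar)-P(\gtil)\big)(\dot c,\dot c)+\tfrac12(u')^2+\tfrac12|\kappa|^2 .
\end{align*}
Hence $w=e^{-u/2}$ satisfies
\[
w''\ge\tfrac12w\Big(\big(P(\gtil)-P(\gbar)\big)(\dot c,\dot c)-\tfrac12|\kappa|^2\Big).
\]
By \eqref{eq:log} and \eqref{eq:hyp}, the right side is at least $c_0\log(1/\rho)$ for small $\rho$, with a fixed $c_0>0$. Thus $w$ is uniformly bounded on an interval of definite length, while its second derivative tends uniformly to $+\infty$ as $\rho\to0$. This is impossible. The case $\omega(t)=t$ excludes $C^{1,1}$ compactifications.
\end{proof}

\begin{remark}
The metric just constructed has no $C^{1,1}$ compactification even if defining functions of class $C^1$ are allowed. For such a compactification, $P(\gtil)$ is bounded and $\sigma$ is locally $C^{1,1}$ in $M$. Contracting \eqref{eq:schouten} with $\widetilde\nabla\sigma$ gives
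\[
d\Big(\frac{|d\sigma|^2_{\gtil}-1}{\sigma}\Big)=-2P(\gtil)(\widetilde\nabla\sigma,\cdot).
\]
Hence $|d\sigma|^2_{\gtil}=1+O(\sigma)$, so $-\log\sigma=r+O(1)$ as before and \eqref{eq:hyp} holds. The argument above then applies to almost every segment $c$.
\end{remark}

\end{document}
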